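\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\tu}{\widetilde}
\newcommand{\ovl}{\overline}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lift to a nonlinear double cover]{Lift of finite-dimensional representations and unipotent packets to a nonlinear double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any real form of a simply connected, semisimple, simply laced complex group, and let $\tu G$ be its admissible double cover. We show that the Kazhdan--Patterson lift of the irreducible finite-dimensional representation with infinitesimal character $\Lambda$ is the sum of all genuine small representations with infinitesimal character $\Lambda/2$, each with an explicit sign. This was known for the trivial representation of a split group. We also show that the lifts of the special unipotent Arthur packets attached to an even orbit exhaust the genuine irreducible representations annihilated by the maximal ideal at half the infinitesimal character.
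\end{abstract}

\maketitle

\section{Introduction}

Kazhdan and Patterson \cite{KP} proposed a lifting of characters from $GL(n)$ to its nonlinear covers. Adams and Huang \cite{AHu} studied it for $GL(n,\bbR)$, and Adams and Herb \cite{AHe} constructed it for simply laced real groups. Let $G$ be a real form of a simply connected, semisimple, simply laced complex group. Let $\tu G$ be its admissible double cover, the one which is nonlinear over every simple factor that has a nonlinear cover. The operator $\Lift$ of Adams and Herb takes stable virtual representations of $G$ to genuine virtual representations of $\tu G$.

An irreducible representation with regular infinitesimal character is called \emph{small} if its $\tau$-invariant is maximal. Following \cite{Ts1}, write $\prod^s_\lambda(\tu G)$ for the set of genuine small representations with infinitesimal character $\lambda$. Tsai proved the following about the trivial representation $\bbC$.

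\begin{theorem}[\cite{Ts2}]
Every constituent of $\Lift(\bbC)$ belongs to $\prod^s_{\rho/2}(\tu G)$. If $G$ is split, every member of $\prod^s_{\rho/2}(\tu G)$ is a constituent.
\end{theorem}

The proof lists the small representations and computes Kazhdan--Lusztig polynomials, one type at a time. The nonsplit groups of type $D$ are studied in the recent preprint \cite{Ts3}. The groups $SU(m,m)$, $SU(m+1,m)$ and $E_{6(2)}$ are left open there.

We remove the hypothesis on $G$, allow any irreducible finite-dimensional representation, and determine all the coefficients. For an irreducible $\pi$ with regular infinitesimal character, let $d(\pi)$ be the codimension of its support in the flag variety. Equivalently, $d(\pi)$ is the length of a minimal principal series parameter minus the length of the parameter of $\pi$.

\begin{theorem}[Main Theorem]\label{t:main}
Let $G$ be any real form of a simply connected, semisimple, simply laced complex group. Let $F_\Lambda$ be the irreducible finite-dimensional representation with infinitesimal character $\Lambda$. Then
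\[
\Lift(F_\Lambda)=\sum_{\pi\in\prod^s_{\Lambda/2}(\tu G)}(-1)^{d(\pi)}\,\pi .
\]
In particular, the set of constituents of $\Lift(\bbC)$ is $\prod^s_{\rho/2}(\tu G)$ for every real form.
\end{theorem}

For split groups the signs agree with those in \cite{Ts2}. For $Spin(n+1,n-1)$ with $n$ odd, the theorem agrees with \cite[Theorem 1.1(b)]{Ts3}. It \emph{disagrees} with parts (a) and (c) of that theorem. These state that one central character is missing from $\Lift(\bbC)$ for $Spin(n+1,n-1)$ with $n$ even, and that $\Lift(\bbC)=0$ for $Spin(n+2,n-2)$ with $n$ odd. In Section \ref{s:nonsplit} we check directly, without the Main Theorem, that the components in question are nonzero.

The trivial representation is the special unipotent Arthur packet attached to the principal nilpotent orbit in the dual Lie algebra $\check{\mathfrak g}$. The exhaustion statement extends to every even orbit. Let $\eta_\psi$ denote the stable virtual representation attached to an Arthur parameter $\psi$ in \cite{ABV}.

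\begin{theorem}\label{t:unip}
Let $G$ be as in Theorem \ref{t:main}. Let $\check\calO\subset\check{\mathfrak g}$ be an even nilpotent orbit, and let $h$ be the semisimple element of a corresponding $\mathfrak{sl}_2$-triple. A genuine irreducible representation of $\tu G$ occurs in $\Lift(\eta_\psi)$, for some unipotent Arthur parameter $\psi$ attached to $\check\calO$, if and only if its annihilator is the maximal ideal of $U(\mathfrak g)$ with infinitesimal character $h/4$.
\end{theorem}

This is a nonlinear counterpart of \cite[Corollary 27.13]{ABV}. Lifts of special unipotent representations of complex classical groups are studied in \cite{TWZ}, and work on certain real cases is announced in \cite{Ts3}.

The proof of the Main Theorem uses no classification. Lifting commutes with coherent continuation \cite{AHu,Ts2}, so crossing a nonintegral wall changes a coefficient only by a sign. Such crossings move any small representation to the open orbit; this is the device by which Beilinson and Bernstein \cite{BB} proved Casselman's subrepresentation theorem. On the open orbit the coefficient is read from a single standard module, as in \cite{Ts2} for the pseudospherical quotient. For Theorem \ref{t:unip} we use the duality of Adams and Trapa \cite{AT}, who also observed that it is related to lifting. We show that the coefficients of a lifted packet are multiplicities in characteristic cycles on the dual side.

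The paper is organized as follows. Section 2 fixes notation, and Section 3 puts the lift of a standard module in a convenient form. Section 4 proves the Main Theorem. Section 5 returns to the trivial representation of the nonsplit groups. Section 6 proves Theorem \ref{t:unip}, in a form valid for every integral infinitesimal character. We do not treat orbits that are not even, and we do not address unitarity.

\section{Some notation}

The groups $G$ and $\tu G$ are as in the introduction, and $p:\tu G\to G$ is the covering map. The group $G$ is connected. We write $R\supset R^+\supset\Pi$ for the abstract roots, positive roots and simple roots, $W$ for the Weyl group, and $P$ for the weight lattice. The integral roots and integral Weyl group of $\lambda$ are $R(\lambda)$ and $W(\lambda)$. Infinitesimal characters are represented by dominant elements. They lie in $P$ for $G$ and in $\frac12P$ for $\tu G$.

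\subsection{Regular characters}\label{s:reg}
We use the modified regular characters $\gamma=(H,\Gamma,\ovl\gamma)$ of \cite{AHe}. Here $H=TA$ is a Cartan subgroup and $d\Gamma=\ovl\gamma-\rho_i$, where $\rho_i$ is the half sum of the imaginary roots positive on $\ovl\gamma$. For $\tu G$, $\Gamma$ is a genuine character of $Z(\tu H)$, or equivalently a genuine irreducible representation of $\tu H$. All such representations have dimension $N(H)=|\tu H/Z(\tu H)|^{1/2}$. For regular $\lambda$, let $\calP_\lambda$ be the set of conjugacy classes of genuine regular characters with infinitesimal character $\lambda$. The standard modules $I(\gamma)$ and their irreducible quotients $J(\gamma)$ are related by
\[
I(\gamma)=\sum_\delta m(\delta,\gamma)J(\delta),\qquad J(\delta)=\sum_\gamma M(\gamma,\delta)I(\gamma).
\]

The element $\ovl\gamma$ transports the Cartan involution to an involution $\theta_\gamma$ of $R$. It also determines a $K_\bbC$-orbit $Q_\gamma$ in the flag variety, dense in the support of $J(\gamma)$. The codimension $d(\gamma)$ of $Q_\gamma$ depends only on $\theta_\gamma$. If $m(\delta,\gamma)\ne0$ and $\delta\neq\gamma$, then $d(\delta)>d(\gamma)$. Call $\alpha\in\Pi$ an \emph{ascent} for $\gamma$ if it is noncompact imaginary, or complex with $\theta_\gamma\alpha>0$. An ascent exists if and only if $d(\gamma)>0$.

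Real and noncompact imaginary roots are metaplectic. So for genuine $\gamma$, an imaginary root is compact exactly when it is integral, and no integral real root satisfies the parity condition \cite{RT,AT}.

Now let $\gamma$ be a regular character of $G$. A real root $\alpha$ satisfies the parity condition when
\begin{equation}\label{e:parity}
\Gamma(m_\alpha)=-\epsilon_\alpha(-1)^{\langle\ovl\gamma,\alpha^\vee\rangle}.
\end{equation}
Here $m_\alpha=\alpha^\vee(-1)$, and the sign $\epsilon_\alpha$ depends only on $H$ and $\alpha$ \cite[8.3.11]{V2}. These roots form the odd part $E_\gamma$ of a $\bbZ/2$-grading of the real roots. Let $I^{st}(\gamma)$ be the stable sum of standard modules over the orbit of $\gamma$ under the imaginary Weyl group $W_i$. The involution $\theta_\gamma$ determines $(H,\ovl\gamma)$ up to conjugacy and $W_i$. Also $H$ is generated by $H^0$ and the $m_\alpha$, since $G$ is connected. So at a fixed infinitesimal character $I^{st}(\gamma)$ is determined by $(\theta_\gamma,E_\gamma)$, and we write it as $I^{st}(\theta_\gamma,E_\gamma)$.

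Zuckerman's character formula reads
\begin{equation}\label{e:Z}
F_\Lambda=\sum_\theta(-1)^{d(\theta)}I^{st}(\theta,E^0_\theta).
\end{equation}
The sum is over the involutions that occur for $G$. The grading $E^0_\theta$ is the one containing every simple root of the system of positive real roots. Put $H_2=\{h\in H\mid h^2=1\}$. For a term $(H,\Gamma,\ovl\gamma)$ of \eqref{e:Z}, the restriction $\Gamma|_{H_2}$ is $e^{\ovl\gamma}$ times a character that depends only on the chamber of $\ovl\gamma$.

\subsection{Coherent continuation}
A virtual representation $\pi$ with regular infinitesimal character $\lambda$ is the value at $\lambda$ of a unique coherent family $\Phi_\pi$ on $\lambda+P$. The group $W(\lambda)$ acts by $w\cdot\pi=\Phi_\pi(w^{-1}\lambda)$. We use four standard facts; see \cite{V1,V2}, and \cite[Chapter VII]{KV} and \cite{RT} for nonlinear groups.

\begin{itemize}
\item[(C1)] Let $\pi$ be irreducible, and let $\nu\in\lambda+P$ be dominant for $R(\lambda)\cap R^+$. Then $\Phi_\pi(\nu)$ is zero if $\nu$ is singular for a root in $\tau(\pi)$, and is irreducible otherwise. Each irreducible representation with infinitesimal character $\nu$ arises from exactly one $\pi$.

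\item[(C2)] The virtual representations on which $W(\lambda)$ acts by $\sgn$ are exactly the combinations of small representations.

\item[(C3)] Let $\alpha\in\Pi$ be integral. Then $\alpha\in\tau(J(\gamma))$ if and only if $\alpha$ is compact imaginary, complex with $\theta_\gamma\alpha<0$, or real and satisfies the parity condition. For genuine $\gamma$, $s_\alpha\cdot I(\gamma)$ equals $I(s_\alpha\times\gamma)$, $-I(\gamma)$ or $I(\gamma)$, according as $\alpha$ is complex, imaginary or real.

\item[(C4)] Let $\alpha\in\Pi$ be nonintegral, and let $\lambda_1\in s_\alpha\lambda+P$ be regular and dominant. Put $\psi_\alpha(\pi)=\Phi_\pi(s_\alpha\lambda_1)$. By (C1), $\psi_\alpha$ is a bijection between the irreducible representations at $\lambda$ and those at $\lambda_1$. If $\alpha$ is an ascent for $\gamma$, then $d(\psi_\alpha J(\gamma))=d(\gamma)-1$.
\end{itemize}

Geometrically, $\psi_\alpha$ is the intertwining functor of \cite{BB}. For an ascent, it replaces the support by the union of the $\alpha$-lines that meet it.

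\section{Kazhdan--Patterson lifting}

For a Cartan subgroup $H=TA$ put $c(H)=2^{\dim T}N(H)$. Put $C(H)=c(H)/c(H_s)$, where $H_s$ is maximally split. We also write $C(\theta)$ for $C(H)$ when $H$ has involution $\theta$. The lift of a stable character $\Theta$ is
\begin{equation}\label{e:lift}
\Lift(\Theta)(\tu g)=c(H_s)^{-1}\sum_{h^2=p(\tu g)}\Delta(h,\tu g)\,\Theta(h).
\end{equation}
Here $\Delta$ is the canonical transfer factor of \cite[Section 5]{AHe}. Its absolute value is $|D(h)/D(\tu g)|^{1/2}$, a quotient of Weyl denominators. The lift is a genuine virtual character, and lifting halves infinitesimal characters. The normalization is the one in which $C(H_s)=1$, as in \cite{Ts2}.

\begin{theorem}[{\cite[Definition 17.5, Corollary 19.8]{AHe}}]\label{t:AH}
For each $H$ and each positive system of imaginary roots, there are a character $\chi$ of $H$ and a genuine character $\tu\chi$ of $Z(\tu H)$, with $d\chi-2d\tu\chi=\rho_i$, having the following property. For $\gamma=(H,\Gamma,\ovl\gamma)$, let $\Lift(\gamma)$ be the set of genuine regular characters $(\tu H,\tu\Gamma,\ovl\gamma/2)$ such that
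\[
\tu\Gamma(\tu g)=\tu\chi(\tu g)\Gamma(h)\chi(h)^{-1}\quad\text{whenever } h\in H,\ h^2=p(\tu g).
\]
This set is nonempty if and only if $\Gamma=\chi$ on $H_2$. Moreover
\[
\Lift(I^{st}(\gamma))=C(H)\sum I(\tu\gamma),
\]
where the sum is over the distinct conjugacy classes in $\bigcup_{w\in W_i}\Lift(w\gamma)$.
\end{theorem}

The next lemma is proved in \cite[Section 4]{Ts2}, following \cite{AHu}.

\begin{lemma}\label{l:coh}
Let $\Theta$ be a coherent family of stable virtual characters on $P$. Then $\nu\mapsto\Lift(\Theta(2\nu))$ is a coherent family on each coset of $P$ in $\frac12P$.
\end{lemma}

\begin{proof}
Let $F$ be finite-dimensional, with weights $\xi$. Then $h\mapsto\Theta_F(h^2)$ is a virtual finite-dimensional character with weights $2\xi$. So multiplying \eqref{e:lift} for $\Theta(2\nu)$ by $\Theta_F(p(\tu g))$ gives $\sum_\xi\Lift(\Theta(2\nu+2\xi))$.
\end{proof}

Apply this to the coherent family $F(\cdot)$ of finite-dimensional representations, and put $L(\nu)=\Lift(F(2\nu))$. Weyl's character formula gives
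\begin{equation}\label{e:skew}
L(w\nu)=\sgn(w)L(\nu)\qquad(w\in W,\ \nu\in\tfrac12P).
\end{equation}
It is important below that this holds for all of $W$, and not only for $W(\nu)$.

For an involution $\theta$, let $E_\lambda(\theta)$ be the set of real roots that are not integral for $\lambda$.

\begin{prop}\label{p:std}
Let $\Lambda\in P$ be regular, and put $\lambda=\Lambda/2$. At infinitesimal character $\Lambda$,
\[
\Lift(I^{st}(\theta,E))=
\begin{cases}
C(\theta)\sum_{\gamma\in\calP_\lambda,\ \theta_\gamma=\theta}I(\gamma)&\text{if }E=E_\lambda(\theta),\\
0&\text{otherwise.}
\end{cases}
\]
If some $\gamma\in\calP_\lambda$ has involution $\theta$, then $G$ has a regular character with data $(\theta,E_\lambda(\theta))$.
\end{prop}

\begin{proof}
Fix $H$, a positive system of imaginary roots, and a real root $\alpha$. We first show that
\begin{equation}\label{e:chi}
\chi(m_\alpha)=\epsilon_\alpha.
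\end{equation}
Since $W_i$ fixes $\alpha$, there is a chamber with the given positive imaginary roots in which $\alpha$ is simple. For $\ovl\gamma\in P$ in this chamber, let $(H,\Gamma,\ovl\gamma)$ be the corresponding term in Zuckerman's formula for the finite-dimensional representation with infinitesimal character $\ovl\gamma$. The restriction $P/2P\to\widehat{H_2}$ is surjective, so we can choose $\ovl\gamma$ with $\Gamma=\chi$ on $H_2$.

Lifting preserves involutions, and \eqref{e:Z} has one stable term for each involution. So some $I(\tu H,\tu\Gamma,\ovl\gamma/2)$ has nonzero coefficient when the lift of this finite-dimensional representation is written in standard modules. Suppose $\langle\ovl\gamma,\alpha^\vee\rangle$ is even. Then $\alpha$ is integral for $\ovl\gamma/2$. By (C3), $s_\alpha$ permutes the genuine standard modules up to sign, and it fixes this one. This contradicts \eqref{e:skew}. Hence $\langle\ovl\gamma,\alpha^\vee\rangle$ is odd. As $\alpha$ satisfies the parity condition for this term, \eqref{e:parity} gives $\chi(m_\alpha)=\Gamma(m_\alpha)=\epsilon_\alpha$.

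Now let $\gamma=(H,\Gamma,\ovl\gamma)$ be any regular character at $\Lambda$ with nonempty lift. Then $\Gamma(m_\alpha)=\epsilon_\alpha$ for every real root $\alpha$, by \eqref{e:chi}. So $\alpha$ satisfies the parity condition exactly when $\langle\ovl\gamma,\alpha^\vee\rangle$ is odd. That is, $E_\gamma=E_\lambda(\theta_\gamma)$.

Conversely, let $\tu\gamma=(\tu H,\tu\Gamma,\ovl\gamma)\in\calP_\lambda$. The quotient $\tu\Gamma/\tu\chi$ descends to a character of $H^0$, and $h^2\in H^0$ for every $h\in H$. Put
\[
\Gamma(h)=\chi(h)\,(\tu\Gamma/\tu\chi)(h^2).
\]
Then $(H,\Gamma,2\ovl\gamma)$ is a regular character whose lift contains $\tu\gamma$. By the previous paragraph its data are $(\theta_{\tu\gamma},E_\lambda(\theta_{\tu\gamma}))$. The proposition now follows from Theorem \ref{t:AH}.
\end{proof}

Applying the proposition to \eqref{e:Z} gives the following.

\begin{cor}\label{c:std}
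We have $\Lift(F_\Lambda)=\sum(-1)^{d(\gamma)}C(\theta_\gamma)I(\gamma)$. The sum is over those $\gamma\in\calP_{\Lambda/2}$ for which no simple root of the system of positive real roots is integral.
\end{cor}

\section{Proof of the main theorem}

For regular dominant $\lambda\in\frac12P$ write
\[
L(\lambda)=\Lift(F_{2\lambda})=\sum_\pi a(\pi)\,\pi,
\]
summed over the genuine irreducible representations at $\lambda$. By \eqref{e:skew} and (C2), $a(\pi)=0$ unless $\pi$ is small. We prove that $a(\pi)=(-1)^{d(\pi)}$ for small $\pi=J(\gamma)$. The proof is by induction on $d(\pi)$, for all $\lambda$ at once.

\medskip
\emph{The case $d(\pi)=0$.} The only standard module containing $\pi$ is $I(\gamma)$. So $a(\pi)$ is the coefficient of $I(\gamma)$ when $L(\lambda)$ is written in standard modules. Put $\theta=\theta_\gamma$. The Cartan subgroup of $\gamma$ is maximally split, so $C(\theta)=1$. By \eqref{e:Z} and Proposition \ref{p:std}, it suffices to prove that $E_\lambda(\theta)=E^0_\theta$.

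Let $\gamma_1$ be the regular character of $G$ at $2\lambda$ with data $(\theta,E_\lambda(\theta))$. It exists by Proposition \ref{p:std}, and it is attached to the open orbit. Let $\alpha\in\Pi$. It is not an ascent, so it is compact imaginary, complex with $\theta\alpha<0$, or real.

Suppose $\alpha$ is real. If it were integral for $\lambda$, then (C3) would give $\alpha\notin\tau(\pi)$, which is impossible because $\pi$ is small. So $\alpha\in E_\lambda(\theta)$, which means that $\alpha$ satisfies the parity condition for $\gamma_1$.

In every case (C3) gives $\alpha\in\tau(J(\gamma_1))$. Thus $J(\gamma_1)$ is finite-dimensional. Since $G$ is connected, $J(\gamma_1)=F_{2\lambda}$. So $I(\gamma_1)$ is the leading term of \eqref{e:Z}, and $E_\lambda(\theta)=E^0_\theta$. Hence $a(\pi)=1$.

\medskip
\emph{The case $d(\pi)>0$.} Choose an ascent $\alpha\in\Pi$ for $\gamma$. An integral ascent is not in the $\tau$-invariant, by (C3). As $\pi$ is small, $\alpha$ is nonintegral. Choose $\lambda_1$ as in (C4), and put $\pi_1=\psi_\alpha(\pi)$. Then $d(\pi_1)=d(\pi)-1$.

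The coherent family of $\pi_1$ is $\nu\mapsto\Phi_\pi(s_\alpha\nu)$. It transforms by $\sgn$ under $s_\alpha W(\lambda)s_\alpha=W(\lambda_1)$, so $\pi_1$ is small. By Lemma \ref{l:coh} and \eqref{e:skew},
\[
\psi_\alpha(L(\lambda))=L(s_\alpha\lambda_1)=-L(\lambda_1).
\]
Since $\psi_\alpha$ is a bijection on irreducible representations, $a(\pi)=-a(\pi_1)$. By induction $a(\pi)=(-1)^{d(\pi)}$. \qed

\begin{remark}
Combine the Main Theorem with Corollary \ref{c:std}, and project to one central character. This gives a closed formula, in standard modules, for the signed sum of the small representations with that central character. When there is only one, it is a character formula for that representation.
\end{remark}

\section{Lift of the trivial representation for nonsplit groups}\label{s:nonsplit}

This section does not use the Main Theorem.

\begin{prop}\label{p:nonsplit}
Suppose $\mathfrak g$ is simple and $\tu G$ is nonlinear. Then $\Lift(\bbC)\neq0$ if and only if $G$ is quasisplit or $G=Spin(n+2,n-2)$ with $n$ odd. For $G=Spin(n+1,n-1)$ with $n\ge4$ even, both genuine central characters occur in $\Lift(\bbC)$.
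\end{prop}

\begin{proof}
For the groups not listed, the nilpotent orbit attached to the small representations has no real point, so the lift vanishes; see \cite[Section 4]{Ts2} and \cite[Section 1]{Ts3}. The split groups are treated in \cite{Ts2}. Standard modules are linearly independent, so in the remaining cases it suffices to exhibit terms of the sum in Corollary \ref{c:std}.

Suppose $G$ is quasisplit and has a compact Cartan subgroup $T$. This covers $SU(m,m)$, $SU(m+1,m)$, $E_{6(2)}$, and $Spin(n+1,n-1)$ with $n$ odd. Take a chamber in which every simple root is noncompact. Then $-\rho/2$ is the differential of a genuine character of $\tu T$. This gives a member of $\calP_{\rho/2}$ with no real roots.

Let $G=Spin(n+1,n-1)$ with $n$ even. On $H_s$ the real roots are $\pm e_i\pm e_j$ with $i<j\le n-1$, and there are no imaginary roots. The circle $T^0$ has cocharacter $2e_n$. It lies in $Spin(3,1)$, over which the cover splits. So both
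\[
\tfrac12(n-1,\dots,2,1;\,0)\qquad\text{and}\qquad\tfrac12(n-2,\dots,1,0;\,n-1)
\]
occur as $\ovl\gamma$ for members of $\calP_{\rho/2}$. On the simple real coroots they take only the values $\frac12$ and $\frac32$, so both give terms of the sum. The central element $\exp(2\pi ie_n)$ of $\tu G$ acts by $1$ on the first and by $-1$ on the second.

Let $G=Spin(n+2,n-2)$ with $n$ odd. On $H_s$ the real roots are $\pm e_i\pm e_j$ with $i<j\le n-2$. The group $T^0$ is a maximal torus of $Spin(4)$, over which the cover splits. The element
\[
\tfrac12(n-2,\dots,2,1;\,n-1,0)
\]
is integral on the compact coroots $e_{n-1}\pm e_n$, so it occurs as $\ovl\gamma$ for a member of $\calP_{\rho/2}$. Its values on the simple real coroots are $\frac12$ and $\frac32$, so it gives a term of the sum.
\end{proof}

\begin{remark}
For $Spin(n+1,n-1)$ with $n$ even, there is a check that uses only the absolute value of the transfer factor. According to \cite[Theorem 1.1(a)]{Ts3}, $\Lift(\bbC)$ would be a nonzero multiple of one small representation. That representation has Gelfand--Kirillov dimension $n^2/2$. So its character has a singularity of order $n^2/2$ over both central elements $1$ and $z$ of $G$ \cite{BV1}. In \eqref{e:lift}, a square root $h$ of $1$ or of $z$ contributes a singularity of order
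\[
\#\{\alpha>0\mid\alpha(h)=-1\}=2k(n-k),
\]
where $k$ is even if $h^2=1$ and odd if $h^2=z$. The order $n^2/2$ requires $k=n/2$, so it cannot be reached at both $1$ and $z$.
\end{remark}

\section{Lift of unipotent packets}

\subsection{Micro-packets}
Let $\check G$ be the dual group. It is adjoint, and we identify its roots with $R$. Let $\mathcal I$ be the set of automorphisms $y$ of $\check G$ with $y^2=1$ in the outer class defined by the $L$-group of $G$. For dominant $\Lambda\in P$, let $\Sigma\subset\Pi$ be the set of simple roots orthogonal to $\Lambda$. Let $\check X_\Sigma$ be the corresponding partial flag variety of $\check G$, and let $q:\check X\to\check X_\Sigma$ be the projection from the full flag variety.

Langlands parameters with infinitesimal character $\Lambda$ are the $\check G$-orbits $S$ on $\mathcal I\times\check X_\Sigma$ \cite[Chapter 6]{ABV}. We view $S$ as an orbit of $\check K=\check G^y$ on $\check X_\Sigma$, and we measure its dimension there.

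Suppose first that $\Lambda$ is regular. Then $S$ has an involution $\check\theta$ and a set $E$ of noncompact imaginary roots. Its stable standard module is $I^{st}(S)=I^{st}(-\check\theta,E)$, read as zero if $G$ has no such regular character. The pair $(\check\theta,E)$ determines $S$. This follows from Section \ref{s:reg} applied to the quasisplit inner form, for which every $S$ occurs.

For an invariant constructible function $f$, let $\chi^{mic}_S(f)$ be the multiplicity of the conormal bundle of $S$ in the characteristic cycle of $f$. We normalize it to be nonnegative on Euler characteristic functions of perverse sheaves. Write $\chi^{mic}_S(f)=\sum_{S'}a_{S,S'}f(S')$, and put
\begin{equation}\label{e:eta}
\eta_S=(-1)^{\dim S}\sum_{S'}a_{S,S'}I^{st}(S').
\end{equation}
For singular $\Lambda$, let $\widehat S$ be the open orbit in $q^{-1}(S)$. Define $\eta_S$ to be the value at $\Lambda$ of the coherent family through $\eta_{\widehat S}$. Up to an overall sign, $\eta_S$ is the component on $G$ of the stable character of the micro-packet of $S$ \cite[Chapters 16, 19, 20]{ABV}.

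Let $\mu$ be the moment map of $T^*\check X_\Sigma$, and let $\check\calO_\Sigma$ be the dense orbit in its image. Call $S$ \emph{Richardson} if the image of its conormal bundle under $\mu$ meets $\check\calO_\Sigma$.

If $\check\calO$ is even and $\Lambda=h/2$, then $\Lambda\in P$ and $\check\calO_\Sigma=\check\calO$. In this case the Richardson orbits $S$ are exactly those of the unipotent Arthur parameters $\psi$ attached to $\check\calO$, and $\eta_\psi=\pm\eta_S$ \cite[Chapter 27]{ABV}. So Theorem \ref{t:unip} is a case of the following.

\begin{theorem}\label{t:general}
Let $\Lambda\in P$ be dominant, and let $\pi$ be a genuine irreducible representation of $\tu G$ with infinitesimal character $\Lambda/2$.
\begin{itemize}
\item[(a)] There is a sign $\varepsilon(\pi)$ such that, for every $S$, the coefficient of $\pi$ in $\Lift(\eta_S)$ is $(-1)^{\dim S}\varepsilon(\pi)$ times a nonnegative integer.
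\item[(b)] This coefficient is nonzero for some Richardson $S$ if and only if the annihilator of $\pi$ is the maximal ideal with infinitesimal character $\Lambda/2$.
\end{itemize}
\end{theorem}

\subsection{Duality}
In this subsection $\Lambda$ is regular and $\lambda=\Lambda/2$. We use the main theorem of \cite{AT} together with the properties of its construction. That construction matches dual bigradings, and it gives dual modules for the extended Hecke algebra of \cite{RT}. Property (D3) below is the latter duality with the Hecke parameter set to $1$.

\begin{theorem}[\cite{AT}]\label{t:AT}
Let $\calB\subset\calP_\lambda$ be a block. There are a real reductive linear group $G'$ with root system $R$, an admissible double cover $\tu{G'}$, and a genuine block $\calB'$ of $\tu{G'}$. The infinitesimal character of $\calB'$ is regular and half-integral, and has the same integral roots as $\lambda$. There is a bijection $\gamma\mapsto\gamma'$ from $\calB$ to $\calB'$ such that:
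\begin{itemize}
\item[(D1)] $\theta_{\gamma'}=-\theta_\gamma$ on $R$;
\item[(D2)] $m(\delta,\gamma)=(-1)^{d(\gamma)-d(\delta)}M(\gamma',\delta')$;
\item[(D3)] as a $W(\lambda)$-module, the span of $\calB'$ is the dual of the span of $\calB$ tensored with $\sgn$, and the irreducible representations form dual bases up to sign.
\end{itemize}
\end{theorem}

Identify the flag variety of $G'$ with $\check X$. By (D1), the Cartan involution of $G'$ gives an element $y\in\mathcal I$. The complexified maximal compact subgroup $K'$ of $G'$ acts on $\check X$ through a subgroup of finite index in $\check K=\check G^y$.

The orbit $S_\gamma=\check K Q_{\gamma'}$ has involution $-\theta_\gamma$. Its noncompact imaginary roots are the nonintegral ones, because $\tu{G'}$ is admissible. Hence
\begin{equation}\label{e:Sgamma}
I^{st}(S_\gamma)=I^{st}(\theta_\gamma,E_\lambda(\theta_\gamma)).
\end{equation}
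It also follows from (D1) that $\dim Q_{\gamma'}-d(\gamma)$ is constant on $\calB$.

For a $K'$-orbit $Q$ on $\check X$, attached to the Cartan subgroup $H'=T'A'$, put
\[
r(Q)=N(H')\,\frac{|\pi_0(Q)|}{|\pi_0(\check KQ)|}.
\]

\begin{lemma}\label{l:const}
The positive number $\kappa=C(\theta_\gamma)/r(Q_{\gamma'})$ does not depend on $\gamma\in\calB$.
\end{lemma}

\begin{proof}
In any of the groups considered, let $\alpha$ be a real root of $H=TA$, and let $H_\alpha$ be its Cayley transform. Let $t=|\alpha(T)|\in\{1,2\}$ be the type of $\alpha$. We claim that
\begin{equation}\label{e:N}
N(H)=t\,N(H_\alpha).
\end{equation}
Let $T_1=\ker(\alpha|_T)$. The compact part of $H_\alpha$ is $T_1B$, where $B$ is the circle in the root subgroup of $\alpha$. The group $\tu B$ is connected, hence central in $\tu H_\alpha$. So the genuine irreducible representations of $\tu T_1$ have dimension $N(H_\alpha)$. A lift $\tu m_\alpha\in\tu B$ has order four and is central in $\tu T_1$. Any element of $T\setminus T_1$ inverts $\tu B$, so it conjugates $\tu m_\alpha$ to $-\tu m_\alpha$. Therefore genuine irreducible representations of $\tu T_1$ induce irreducibly to $\tu T$. This proves \eqref{e:N}. For $G$ and its inner forms it gives
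\[
c(H_\alpha)/c(H)=2/t.
\]

Next, $\pi_0(Q)=K'/K'^0T'$, and similarly for $\check KQ$. So $r(Q)$ depends only on the conjugacy class of $H'$. Let $\alpha$ be a noncompact imaginary root of $H'$, and choose $Q$ so that $\alpha$ is simple. Let $Q_+$ be the dense orbit in the union of the $\alpha$-lines meeting $Q$. Let $t'$ and $\check t$ be the types of $\alpha$ for $K'$ and for $\check K$. Projection along the $\alpha$-lines has connected fibres on $Q_+$. It has degree $t'$ on $Q$ and degree $\check t$ on $\check KQ$. So passing from $Q$ to $Q_+$ multiplies the ratio of the numbers of components by $\check t/t'$. With \eqref{e:N} this gives
\[
r(Q_+)/r(Q)=\check t.
\]

Finally, let $-\theta$ be the involution of $Q$, so that $\theta\alpha=-\alpha$. For a Cartan subgroup with involution $\theta$ in any inner form of $G$, we have $t=2$ exactly when $\langle\alpha,x\rangle$ is odd for some $x$ in the coroot lattice with $\theta x=-x$. On the dual side, $\check t=2$ exactly when there is no such $x$. This is the usual interchange of types I and II \cite{V3}. Thus $\check t=2/t$.

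Let $c^*$ be the function $c$ for the quasisplit inner form of $G$, in which every involution of the inner class occurs. We have shown that $C$, $r$ and $c^*$, viewed as functions of $\theta$, change by the same factor under a Cayley transform. Any two Cartan subgroups of $G$, or of $G'$, are linked by conjugations and Cayley transforms. So $C/c^*$ and $r/c^*$ are both constant.
\end{proof}

For $\delta\in\calB$, let $\mathcal M_\delta$ be the localization of $J(\delta')$, a twisted regular holonomic $\mathcal D$-module on $\check X$. The local Euler characteristic of its de Rham complex is a $K'$-invariant constructible function. Let $f_\delta$ be its average over $\check K$. We regard $f_\delta$ as a function of the orbits $S$, equal to zero over the other conjugacy classes in $\mathcal I$.

\begin{prop}\label{p:micro}
For $\delta\in\calB$, the coefficient of $J(\delta)$ in $\Lift(\eta_S)$ is
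\[
(-1)^{\dim S-\dim Q_{\delta'}}\,\kappa\,\chi^{mic}_S(f_\delta).
\]
We have $\chi^{mic}_S(f_\delta)\geq0$. The inequality is strict if and only if $S$ lies over the class of $y$ and the characteristic variety of $\mathcal M_\delta$ contains the conormal bundle of a component of $S$.
\end{prop}

\begin{proof}
In the Grothendieck group, $I(\gamma')$ corresponds to the extension by zero of a twisted local system of rank $N(H')$ on $Q_{\gamma'}$. Its averaged Euler characteristic function is $(-1)^{\dim Q_{\gamma'}}r(Q_{\gamma'})1_{S_\gamma}$. Expand $J(\delta')$ in standard modules, and use (D2) and Lemma \ref{l:const}. This gives
\[
\kappa f_\delta=(-1)^{\dim Q_{\delta'}}\sum_{\gamma\in\calB}m(\delta,\gamma)\,C(\theta_\gamma)\,1_{S_\gamma}.
\]
By Proposition \ref{p:std} and \eqref{e:Sgamma}, the value of the last sum at $S'$ is the coefficient of $J(\delta)$ in $\Lift(I^{st}(S'))$. The formula now follows from \eqref{e:eta}. The characteristic cycle of $f_\delta$ is the $\check K$-average of that of $\mathcal M_\delta$, which gives the remaining assertions.
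\end{proof}

\subsection{Cells}
Let $\pi$ be an irreducible representation of $\tu G$ or $\tu{G'}$ with regular infinitesimal character $\nu$. Let $\calF(\pi)$ be the Lusztig family of representations of $W(\nu)$ that contains the Goldie rank representation of its annihilator. Order the families by the two-sided Kazhdan--Lusztig order, with $\{\sgn\}$ largest. The \emph{cell} of $\pi$ is its class for the preorder generated by ``$\pi_2$ occurs in $w\cdot\pi_1$''. Each cell spans a subquotient of the coherent continuation representation, called its cell representation.

We use the following facts about primitive ideals \cite{BV2,BV3}.

\begin{itemize}
\item[(P1)] The Gelfand--Kirillov dimension of $\pi$ is $|R^+|-a(\calF(\pi))$, where Lusztig's function $a$ is strictly increasing on families. The family is constant on a cell. It increases strictly when the annihilator increases strictly.
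\item[(P2)] Let $\Sigma\subset\Pi$ consist of integral roots, and let $R^+_\Sigma$ be the set of positive roots in its span. There is a smallest primitive ideal whose $\tau$-invariant contains $\Sigma$. Its family $\calF_\Sigma$ has $a(\calF_\Sigma)=|R^+_\Sigma|$.
\item[(P3)] There is a largest primitive ideal whose $\tau$-invariant is disjoint from $\Sigma$. Its family is $\calF_\Sigma\otimes\sgn$. Under translation to a dominant point singular exactly on the span of $\Sigma$, it is the one that corresponds to the maximal ideal.
\end{itemize}

The statement of the next lemma goes back to Barbasch and Vogan; see \cite[Section 14]{V3} and \cite{Ca}. We give a proof that applies to nonlinear groups.

\begin{lemma}\label{l:cell}
Every irreducible constituent of the cell representation of $\pi$ lies in $\calF(\pi)$.
\end{lemma}

\begin{proof}
Let $U_\nu$ be the quotient of the enveloping algebra by the infinitesimal character $\nu$. Consider Harish-Chandra bimodules with generalized infinitesimal character $\nu$ on the left, a right action of $U_\nu$, and adjoint weights in the root lattice. By \cite{BG}, they form a category equivalent to a regular block of category $\calO$. Its indecomposable projectives are $\mathcal T_w(U_\nu)$, where $\mathcal T_w$, $w\in W(\nu)$, are the projective functors. Its Grothendieck group is $\bbZ[W(\nu)]$, and the $\mathcal T_w$ act on virtual representations through coherent continuation. The classes of the projectives and the classes of the simple bimodules form the two Kazhdan--Lusztig bases.

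Whether $\mathcal T_w$ kills an irreducible module depends only on the annihilator of that module. By Duflo's theorem, we may therefore test it on a simple highest weight module. There, the functors that kill it include a spanning set for the two-sided ideal of $\bbC[W(\nu)]$ belonging to the families that are not $\geq\calF(\pi)$. So this ideal kills every member of the cell. Hence all constituents lie in families $\geq\calF(\pi)$.

For the other inequality, let $B$ be a simple bimodule, and let $\calF(B)$ be the family of its left annihilator. It has a finite resolution by sums of the $\mathcal T_w(U_\nu)$, and these are projective as right $U_\nu$-modules. So for $\pi_1$ in the cell,
\[
[B]\cdot\pi_1=\sum_i(-1)^i\,\Tor_i^{U_\nu}(B,\pi_1).
\]
The left annihilator of $B$ kills every $\Tor_i$. By (P1), all composition factors on the right have family $\geq\calF(B)$. If $\calF(B)\not\leq\calF(\pi)$, none of them lies in the cell, so $[B]$ acts by zero on the cell representation. These classes $[B]$ span the two-sided ideal belonging to the families that are not $\leq\calF(\pi)$. Hence all constituents lie in families $\leq\calF(\pi)$.
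\end{proof}

By (D3), duality takes cells to cells, and it tensors the cell representations with $\sgn$. So Lemma \ref{l:cell} gives
\begin{equation}\label{e:fam}
\calF(J(\delta'))=\calF(J(\delta))\otimes\sgn.
\end{equation}

\subsection{Proof of Theorem \ref{t:general}}
Put $\lambda=\Lambda/2$, and choose a regular dominant $\lambda_1\in\lambda+P$. The roots in $\Sigma$ are integral for $\lambda_1$. By (C1), $\pi$ is the translate of a unique $J(\delta)$ with $\delta\in\calP_{\lambda_1}$, and $\tau(J(\delta))\cap\Sigma=\emptyset$. By Lemma \ref{l:coh}, $\Lift(\eta_S)$ is the translate of $\Lift(\eta_{\widehat S})$, where $\eta_{\widehat S}$ is taken at $2\lambda_1$. So the coefficient of $\pi$ in $\Lift(\eta_S)$ equals the coefficient of $J(\delta)$ in $\Lift(\eta_{\widehat S})$. As $\dim\widehat S-\dim S$ is constant, (a) follows from Proposition \ref{p:micro}.

By (C3) and (D1), $\Sigma\subset\tau(J(\delta'))$. So $\mathcal M_\delta$ is pulled back from $\check X_\Sigma$, up to a line bundle. Its characteristic variety is therefore a union of closures of conormal bundles of components of orbits $\widehat S$. The closures of the conormal bundles of $\widehat S$ and of $S$ have the same moment map image. The image of the characteristic variety is the associated variety of $J(\delta')$ \cite{BoB}, which thus lies in the closure of $\check\calO_\Sigma$.

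By Proposition \ref{p:micro}, $\pi$ occurs in $\Lift(\eta_S)$ for some Richardson $S$ if and only if this associated variety meets $\check\calO_\Sigma$. The associated variety is a finite union of nilpotent $K'$-orbits, each of half the dimension of the complex orbit containing it. So the condition holds if and only if $J(\delta')$ has Gelfand--Kirillov dimension
\[
\tfrac12\dim\check\calO_\Sigma=|R^+|-|R^+_\Sigma|.
\]
By (P1) and (P2), this is equivalent to $\calF(J(\delta'))=\calF_\Sigma$. By \eqref{e:fam}, it is equivalent to $\calF(J(\delta))=\calF_\Sigma\otimes\sgn$. By (P1) and (P3), this last condition says that the annihilator of $J(\delta)$ is the largest one with $\tau$-invariant disjoint from $\Sigma$. That holds exactly when the annihilator of $\pi$ is maximal. This proves (b). \qed

\end{document}
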